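# A short proof of the Ring–Schürmann local formula for Ehrhart coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ring and Schürmann attach a weight $\mu(C)$ to every rational cone $C$, starting from arbitrary fundamental domains of sublattices. They prove that each Ehrhart coefficient of a lattice polytope is the $\mu$-weighted sum of the volumes of its faces of the corresponding dimension. We give a short proof for the same weights, in the same generality. The recursion defining $\mu$ says that a certain signed measure vanishes on every tile. A single locality lemma shows both that the tiles are bounded and that they cover a large dilate of the polytope.

## 1. Introduction

Let $V$ be an $n$-dimensional Euclidean space and $\Lambda\subset V$ a lattice of rank $n$. Ehrhart's theorem [2] states that, for a polytope $P$ with vertices in $\Lambda$, the number $|\Lambda\cap tP|$ is a polynomial in the integer $t\ge0$. McMullen [3] showed that its coefficients are weighted sums of face volumes, with weights depending only on the normal cones. Morelli [4] gave another proof. Explicit rational weights were constructed by Pommersheim and Thomas [5] and by Berline and Vergne [1]. Ring and Schürmann [8] found an infinite family of such *local formulas*, defined by volume computations alone. We first recall their construction.

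### Notation

A *rational cone* is a set $C=\{x:\langle a_i,x\rangle\le0\text{ for all }i\}$, given by finitely many $a_i\in\Lambda$. Its polar is $C^\vee=\{x:\langle x,y\rangle\le0\text{ for all }y\in C\}$, and $C^\perp$ is the orthogonal complement of its linear hull $\operatorname{lin}C$.

Faces are nonempty, and a polyhedron is a face of itself. We write $\le$ for the face relation and $N_f$ for the outer normal cone at a face $f$. On an affine subspace $S$ spanned by lattice points, $\operatorname{vol}_S$ is Lebesgue measure, normalized so that $\Lambda\cap S$ has covolume $1$. For a face $f$, put $\operatorname{vol}_f=\operatorname{vol}_{\operatorname{aff}f}$ and $\operatorname{vol}(f)=\operatorname{vol}_f(f)$. A set is *measurable* if its intersection with each affine subspace is Lebesgue measurable in that subspace.

### The construction

For each pointed rational cone $C$, put $L(C)=\Lambda\cap C^\perp$. Choose a bounded measurable set $T(C)\subseteq C^\perp$, containing $0$, whose $L(C)$-translates partition $C^\perp$. Then the $L(C)$-translates of the *strip* $T(C)+\operatorname{lin}C$ partition $V$.

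Write $T=T(\{0\})$, and call the sets $y+T$ with $y\in\Lambda$ *cells*. For a polyhedron $Q$, put
$$
\operatorname{DC}(Q)=(\Lambda\cap Q)+T,\qquad \operatorname{CDC}(Q)=\text{the union of the cells that meet }Q.
$$

The *regions* $R(C)$ are defined by recursion on $\dim C$. For $K<C$, let $X_K^C$ be the set of $x\in L(K)$ such that

- (i) $x+R(K)\subseteq\operatorname{int}(M^\vee)$ for every ray $M\le C$ with $M\not\le K$;
- (ii) $x+R(K)$ is disjoint from $L(K')+R(K')$ for every $K'<C$ incomparable with $K$.

Then
$$
R(C)=\Big(\operatorname{CDC}(C^\vee)\setminus\bigcup_{K<C}\big(X_K^C+R(K)\big)\Big)\cap\big(T(C)+\operatorname{lin}C\big). \tag{1}
$$
In particular, $R(\{0\})=T$. The regions are measurable, because they arise from strips by translations and countably many Boolean operations. Set
$$
v_C=\operatorname{vol}_V\big(R(C)\cap\operatorname{DC}(C^\vee)\big),\qquad
w_K^C=\operatorname{vol}_{K^\perp}\big(R(C)\cap K^\perp\cap C^\vee\big),
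$$
$$
\mu(C)=v_C-\sum_{K<C}w_K^C\,\mu(K). \tag{2}
$$
In particular, $\mu(\{0\})=1$. If $C$ has lineality space $U\ne\{0\}$, define $\mu(C)=\mu(C\cap U^\perp)$, carrying out the construction in the space $U^\perp$ with the lattice $\Lambda\cap U^\perp$.

**Theorem** (Ring and Schürmann [8, Theorem 2 and Lemma 3]). *For every choice of the sets $T(C)$, the regions are bounded, so $\mu$ is well defined. For every lattice polytope $P$ and every $i$, the coefficient of $t^i$ in $|\Lambda\cap tP|$ is*
$$
\sum_{f\le P,\ \dim f=i}\mu(N_f)\operatorname{vol}(f).
$$

### The previous proof, and what is new

The only complete proof known to me is the original one [8, Sections 4–5], which uses eight lemmas and a tiling theorem. It bounds the regions through a recursive system of auxiliary radii, a separation lemma for subspaces and a case analysis. It then glues the tilings of the vertex cones, expresses the volume of each face through numbers of tiles, and rearranges a double sum. Ring [6] describes a version of the construction in terms of tangent cones and outlines the same argument, referring to [8] for proofs. Ring's thesis [7], of which I have consulted only the abstract, extends the results to Ehrhart quasipolynomials. The proofs in [1, 3, 4, 5] do not treat these weights.

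What is new here is the proof, which makes three changes.

1. Tiles are defined in the same way for cones and for polytopes, so nothing has to be glued.
2. One lemma (Lemma 3) gives both boundedness and covering. It uses only which facets are *far* from a point, so we never project to a nearby face or locate a lattice point on it.
3. The recursion (2) is read as the vanishing of a signed measure on each tile. Additivity finishes the proof, and no tiles are counted.

From [8] I keep the plan of cutting up $\operatorname{DC}(tP)$ for large $t$. Lemmas 1 and 2 and the observations (4) and (5) below have counterparts there, and are proved here in full. The only results assumed are Ehrhart's theorem and standard facts about faces of polyhedra.

## 2. Tiles

The case $n=0$ is trivial, so let $n\ge1$. From now on, $Q$ is either a full-dimensional lattice polytope or an *affine cone* $x+C^\vee$, where $x\in\Lambda$ and $C$ is a pointed rational cone. The *apex* of the affine cone is its face $x+C^\perp$, which is contained in every face. A polytope has no apex.

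For a facet $F$ of $Q$, let $d_F$ be the signed distance from $\operatorname{aff}F$, positive on the interior of $Q$. Every proper face is an intersection of facets. Hence, for faces $f$ and $h$,
$$
\text{if }h\not\supseteq f,\text{ then }h\text{ lies in a facet }F\not\supseteq f. \tag{3}
$$
For a face $g$, write
$$
\Lambda_g=\Lambda\cap\operatorname{aff}g,\qquad R_g=R(N_g),\qquad W_g=\Lambda_g+R_g.
$$

**Definition.** A *$g$-tile of $Q$* is a set $B=x+R_g$, with $x\in\Lambda_g$, such that

- (I) $d_F>0$ on $B$ for every facet $F\not\supseteq g$;
- (II) $B\cap W_h=\varnothing$ for every face $h$ incomparable with $g$.

For $Q=C^\vee$, this restates the construction. The map $K\mapsto K^\perp\cap C^\vee$ is an order-reversing bijection from the faces of $C$ to those of $Q$, and it takes rays to facets. The face corresponding to $K$ has affine hull $K^\perp$ and normal cone $K$. So for $K<C$, its tiles are the sets $x+R(K)$ with $x\in X_K^C$. For the apex both conditions are vacuous, and its tiles are all the sets $x+R(C)$ with $x\in L(C)$.

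The *tangent cone* of $Q$ at a face $f$ is the affine cone
$$
Q_f=\{p: d_F(p)\ge0\text{ for all facets }F\supseteq f\}=x+N_f^\vee\qquad(x\in\Lambda_f).
$$
Its faces are the sets $Q_f\cap\operatorname{aff}g$, where $g$ runs over the faces of $Q$ containing $f$. This correspondence preserves inclusions, affine hulls and normal cones. We therefore label these faces by $g$, so that the apex has label $f$. The definition now gives:

> $(*)$ For $g\supseteq f$, the $g$-tiles of $Q_f$ are the sets $x+R_g$, with $x\in\Lambda_g$, that satisfy those instances of (I) and (II) in which $F$ or $h$ contains $f$.

**Lemma 1.** *Let $Q$ be an affine cone with apex $a$. Then $W_a$ is the set of points of $\operatorname{CDC}(Q)$ that lie in no $g$-tile with $g\ne a$. In particular, the tiles of $Q$ cover $\operatorname{CDC}(Q)$.*

*Proof.* We may assume $Q=C^\vee$. Let $Z$ be the set described. Translations by $L(C)$ preserve $\Lambda$ and every face of $Q$, so they preserve $Z$. By (1), $R(C)$ is the intersection of $Z$ with the strip. The $L(C)$-translates of the strip partition $V$, so $L(C)+R(C)=Z$. ∎

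**Lemma 2.** *The tiles of $Q$ are pairwise disjoint.*

*Proof.* Let $B=x+R_f$ be an $f$-tile and $B'=x'+R_g$ a $g$-tile, with $(f,x)\ne(g,x')$. If $f=g$, they lie in disjoint translates of the strip. If $f$ and $g$ are incomparable, apply (II). If $f\subsetneq g$, then $B'$ is a $g$-tile of $Q_f$ by $(*)$, so it misses $W_f\supseteq B$ by Lemma 1. The case $g\subsetneq f$ is symmetric. ∎

## 3. Boundedness and covering

For $Q\ne V$, define
$$
\varphi_Q(q)=\max_f\ \min_{F\not\supseteq f}d_F(q),
$$
where $f$ runs over the non-apex faces of $Q$ and $F$ over facets. Each minimum is over a nonempty finite set, so $\varphi_Q$ is continuous. It is positive at every $q\in Q$ outside the apex: take $f$ to be the smallest face containing $q$.

**Lemma 3 (locality).** *Let $Q\neq V$. Suppose that, for every non-apex face $g$ of $Q$, the region $R_g$ lies in the closed ball of radius $r$ about $0$. If $q\in Q$ and $\varphi_Q(q)>5r$, then the cell containing $q$ is covered by tiles of non-apex faces of $Q$.*

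*Proof.* Let $f$ attain the maximum in $\varphi_Q(q)$, and let $p$ lie in the cell containing $q$. Then $p\in\operatorname{CDC}(Q_f)$. By Lemma 1, $p$ lies in a $g$-tile $B$ of $Q_f$ for some $g\supseteq f$. Since $f$ is not the apex of $Q$, neither is $g$. We show that $B$ is a $g$-tile of $Q$.

Both $B$ and the cell, which is a translate of $T=R_Q$, have diameter at most $2r$. So every point of $B$ is within $4r$ of $q$, and
$$
d_F>r\ \text{ on }B\qquad\text{for every facet }F\not\supseteq f.
$$
Together with $(*)$, this gives (I).

By $(*)$, it remains to check (II) for faces $h\not\supseteq f$ incomparable with $g$. Such a face is not the apex, and by (3) it lies in a facet $F\not\supseteq f$. Since $d_F$ vanishes on $\Lambda_h$, we have $d_F\le r$ on $W_h$. Hence $B\cap W_h=\varnothing$. ∎

**Corollary 4.**

*(a) Every region $R(C)$ is bounded.*

*(b) If $P$ is a full-dimensional lattice polytope, the tiles of $tP$ cover $\operatorname{CDC}(tP)$ for all large integers $t$.*

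*Proof.* (a) We use induction on $\dim C$, starting from $R(\{0\})=T$. Let $C\ne\{0\}$ and $Q=C^\vee$. The induction hypothesis provides an $r$ as in Lemma 3. Let $\varepsilon>0$ be the minimum of $\varphi_Q$ on the compact set of unit vectors in $Q\cap\operatorname{lin}C$. The function $\varphi_Q$ is positively homogeneous and invariant under translation by $C^\perp$, so
$$
\varphi_Q(q)\ge\varepsilon\operatorname{dist}(q,C^\perp)\qquad(q\in Q).
$$
By (1), a point $p\in R(C)$ lies in the cell of some $q\in Q$, and in no tile of a non-apex face. Lemma 3 gives $\varphi_Q(q)\le5r$, so $\operatorname{dist}(p,C^\perp)\le 2r+5r/\varepsilon$. The orthogonal projection of $p$ to $C^\perp$ lies in the bounded set $T(C)$. Thus $R(C)$ is bounded.

(b) All positive dilates of $P$ have the same normal cones, so by (a) one value of $r$ works in Lemma 3 for all of them. Let $\varepsilon>0$ be the minimum of $\varphi_P$ on $P$. Then $\varphi_{tP}\ge t\varepsilon$ on $tP$. For $t>5r/\varepsilon$, Lemma 3 applies to every $q\in tP$. ∎

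## 4. The defect vanishes on every tile

By Corollary 4(a), $\mu$ is well defined. For a bounded measurable set $A$, define the *defect*
$$
\Delta_Q(A)=\operatorname{vol}_V\big(A\cap\operatorname{DC}(Q)\big)-\sum_{g\le Q}\mu(N_g)\operatorname{vol}_g(A\cap g).
$$
It is additive in $A$, and it is unchanged when $A$ and $Q$ are translated by the same lattice vector.

**Lemma 5.** *Every tile $B$ of $Q$ satisfies $\Delta_Q(B)=0$.*

*Proof.* Let $B$ be an $f$-tile, and put $C=N_f$.

*Step 1: $\Delta_{Q_f}(B)=0$.* The apex $C^\perp$ lies in every facet of $C^\vee$, so by (I) it meets no tile of another face of $C^\vee$. Hence (1) gives
$$
R(C)\cap C^\perp=T(C), \tag{4}
$$
and this set has volume $1$ in $C^\perp$. Therefore, by (2),
$$
\Delta_{Q_f}(B)=\Delta_{C^\vee}(R(C))=v_C-\sum_{K<C}w_K^C\,\mu(K)-\mu(C)=0.
$$

*Step 2: $\Delta_Q(B)=\Delta_{Q_f}(B)$.* We compare the two sides term by term. A face $g\not\supseteq f$ misses $B$, by (3) and (I). Condition (I) also gives $B\cap Q=B\cap Q_f$, so $B\cap g=B\cap Q_f\cap\operatorname{aff}g$ for $g\supseteq f$. Thus the face terms agree.

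For the remaining term, we claim:
$$
\text{if a cell meets }B,\text{ then }d_F>0\text{ on that cell for every facet }F\not\supseteq f. \tag{5}
$$
If $f=Q$, the cell is $B$ itself, and this is (I). Otherwise $F$ is incomparable with $f$. A point $p\in B$ then lies in the half-space $Q_F$ by (I), and outside $W_F$ by (II). By Lemma 1, $p$ lies in a tile of the only non-apex face of $Q_F$. Such a tile is a cell on which $d_F>0$. Since $p$ lies in only one cell, (5) follows.

Now let $y+T$ be a cell meeting $B$. It contains $y$, because $0\in T$. By (5), $y\in Q$ if and only if $y\in Q_f$. Hence $B\cap\operatorname{DC}(Q)=B\cap\operatorname{DC}(Q_f)$. ∎

**Proof of the Theorem.** Translate $P$ by a lattice vector so that $0\in P$. Every normal cone of $P$ has lineality space $(\operatorname{lin}P)^\perp$, so its weight is by definition computed in $\operatorname{lin}P$. We may therefore assume that $P$ is full-dimensional.

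Let $t$ be large, and let $A$ be the union of the tiles of $tP$ that meet $\operatorname{CDC}(tP)$. There are finitely many of them, since they are lattice translates of finitely many bounded sets. By Corollary 4(b), $A$ contains $\operatorname{CDC}(tP)$. This set contains $tP$, and it contains $\operatorname{DC}(tP)$ because $0\in T$. Lemmas 2 and 5 now give
$$
0=\Delta_{tP}(A)=|\Lambda\cap tP|-\sum_{f\le P}\mu(N_f)\operatorname{vol}(f)\,t^{\dim f}.
$$
So the sum agrees with the Ehrhart polynomial for all large integers $t$, and the two polynomials have the same coefficients. ∎

## 5. Complements

This section is not needed for the Theorem.

### The tiling theorem

The other theorem of [8] also follows. For a face $f$ of a full-dimensional lattice polytope $P$, put
$$
\mathcal X(tf)=\bigcap_{z\text{ a vertex of }f}\big(tz+X_{N_f}^{N_z}\big),\qquad\text{where }X_{N_z}^{N_z}=\{0\}.
$$

**Corollary 6** ([8, Theorem 1]). *For all large integers $t$, the sets $x+R(N_f)$, with $f\le P$ and $x\in\mathcal X(tf)$, partition $\operatorname{CDC}(tP)$.*

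*Proof.* An $f$-tile of $Q$ lies in $\operatorname{CDC}(Q_f)$ by (1). So every cell meeting it meets $Q_f$, and hence meets $Q$ by (5). Thus all tiles of $Q$ lie in $\operatorname{CDC}(Q)$. By Lemma 2 and Corollary 4(b), the tiles of $tP$ partition $\operatorname{CDC}(tP)$ for large $t$.

It remains to identify the tiles. Let $x\in\Lambda_{tf}$. By $(*)$, $x\in\mathcal X(tf)$ if and only if $x+R(N_f)$ satisfies (I) and (II) for all facets and faces that meet $tf$. We show that the other conditions then hold automatically for large $t$.

By (4), $0\in R(N_f)$. So $d_F(x)>0$ for every facet $F$ that meets $tf$ without containing it. These facets cut out $tf$ within its affine hull, so $x\in tf$. If $h\le P$ is disjoint from $f$, then
$$
\operatorname{dist}\big(x,\operatorname{aff}(th)\big)\ge t\operatorname{dist}(f,\operatorname{aff}h).
$$
The right side tends to infinity with $t$, since $f$ is compact and $f\cap\operatorname{aff}h=f\cap h=\varnothing$. The regions are bounded and $x\in tP$, so the conditions involving $th$ hold for large $t$, uniformly in $x$. ∎

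### The hypotheses

In [8], fundamental domains are also required to be connected. We have not used this.

The proof of the Theorem uses the assumption $0\in T(C)$ only for $T$, the domain of the full lattice in the span of $P$. A remark after Example 2 of [8] suggests that the assumption can be dropped altogether. That would require a change in the construction. Take $\Lambda=\mathbb Z\subset\mathbb R$ and $T=[1,2)$. Both rays $C$ then have region $[0,1)$. Formula (2) gives $\mu(C)=0-1$ when $C^\vee=[0,\infty)$, and $\mu(C)=1-0$ when $C^\vee=(-\infty,0]$. These weights sum to $0$, whereas the Ehrhart polynomial of a segment has constant term $1$.
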